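# A Unique Value for Non-Differentiable Markets

Claude

*Autonomous unpublished manuscript*

## Abstract

Markets with a continuum of traders are the standard model of perfect competition, and the *value* of Aumann and Shapley measures what each group of traders contributes to them. Without differentiable utilities, a market can have many competitive payoffs. In 1988, Mertens constructed a value that selects one of them by averaging over a Cauchy distribution. Outside the differentiable case, the axioms were known to force this selection only for games that depend on finitely many measures.

In this paper, we show that they force it for every transferable-utility market with finitely many commodities that has a competitive equilibrium. The market may have infinitely many types of traders, whose utilities need not be concave or continuous. The value is not assumed to be continuous either. In particular, the space spanned by these market games carries exactly one value.

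## 1 Introduction

Games with a continuum of players arise wherever many participants are individually negligible, e.g., in exchange, production, and cost allocation. A *value* divides the worth of such a game among the players, subject to linearity, symmetry, positivity, and efficiency.

For differentiable markets with transferable utility (TU), these requirements leave no choice. The value is the unique competitive payoff [Aumann and Shapley, 1974], which can also be axiomatized within the class of such markets [Dubey and Neyman, 1984]. Differentiability fails in basic examples, such as unit demand or complementary goods, and several notions of value have been studied for this case. The *asymptotic value* is competitive but need not exist [Hart, 1977]. The *measure-based value* restores existence by weakening symmetry [Hart, 1980]. The *Mertens value* satisfies all four axioms and averages equilibrium prices over a Cauchy distribution [Mertens, 1988a; 1988b].

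It is then natural to ask whether the axioms single out Mertens's solution. Haimanko [2002] proved that they do for markets of uniform finite type. Edhan obtained the same conclusion for exact market games [Edhan, 2015a] and, in a discussion paper, for vector measure market games [Edhan, 2012]. These results concern games in which the worth of a coalition is a function of finitely many measures. Already a market for one good with a continuum of reservation prices lies outside this class (Proposition 2). To our knowledge, uniqueness for general markets has remained open.

We prove it for all markets with finitely many commodities that have an equilibrium. The argument first determines the value of two families of test games, each built from at most four mutually singular measures. It then bounds the marginal contributions in a market from below by those in a combination of test games. Efficiency turns the resulting inequality into an equality.

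**Contributions and outline.** Our main contribution is that every value whose domain contains the glove games agrees with the Mertens value on each market game in its domain (Theorem 3). We evaluate the test games and derive a lower bound for arbitrary monotone games in Section 3. We apply this bound to markets in Section 4. Finally, we compute the selected price in an example (Section 5).

**Supplemental material.** All proofs are given in the appendix.

## 2 Preliminaries

We fix the player set $I=[0,1]$. *Coalitions* are Borel subsets of $I$, and *automorphisms* are Borel bijections of $I$.

**Measures.** Let $\mathrm{NA}$ be the space of finite signed non-atomic measures on $I$, with total variation norm $\|\cdot\|$. We write $\mathrm{NA}^1$ for its probability measures and $\mathrm{NA}_0$ for its measures of total mass zero.

We use two forms of Lyapunov's theorem for a vector $\mu\in\mathrm{NA}^n$ [Dvoretzky et al., 1951; Aumann and Shapley, 1974]:

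- **(L1)** Every coalition $D$ has an increasing family of subcoalitions $(D_s)_{s\in[0,1]}$ with $D_0=\varnothing$, $D_1=D$, and $\mu(D_s)=s\mu(D)$.
- **(L2)** For measurable $0\le f\le f'\le1$, there are coalitions $S\subseteq S'$ with $\mu(S)=\int f\,d\mu$ and $\mu(S')=\int f'\,d\mu$.

**Games.** A *game* is a real function $v$ on coalitions with $v(\varnothing)=0$. It is *monotone* if $v(S)\le v(S')$ whenever $S\subseteq S'$. For an automorphism $\theta$, put $(\theta v)(S)=v(\theta S)$. A *space of games* is a linear space closed under all automorphisms. A *vector measure game* has the form $f\circ\mu$ with $\mu\in\mathrm{NA}^n$. We write $\wedge$ and $\vee$ for the coalition-wise minimum and maximum, and $\mathrm{abs}(v)=v\vee(-v)$.

**Glove games.** A *glove game* is a minimum $\mu_1\wedge\dots\wedge\mu_n$ of non-negative measures in $\mathrm{NA}$. Let $\mathbb G$ be the span of the glove games. It contains $\mathrm{NA}$. It is also closed under $\wedge$ and $\vee$, because sums of glove games are glove games and
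$$(v_1-v_2)\wedge(v_3-v_4)=\big((v_1+v_4)\wedge(v_3+v_2)\big)-(v_2+v_4).$$

**Markets.** We use the following model.

**Definition 1 (Market).** Consider

- a population measure $\lambda\in\mathrm{NA}^1$,
- an integrable endowment $w\colon I\to\mathbb R^d_+$ such that every coordinate of $\int w\,d\lambda$ is positive, and
- non-decreasing utilities $u_t\colon\mathbb R^d_+\to\mathbb R_+$ such that $(t,z)\mapsto u_t(z)$ is Borel.

An *equilibrium* consists of a price $p\in\mathbb R^d_+$ and an allocation $x\colon I\to\mathbb R^d_+$ such that $\int x\,d\lambda=\int w\,d\lambda$, the function $u_t(x(t))$ is integrable, and $x(t)$ maximizes $u_t(z)-p\cdot z$ for almost all $t$.

We call $(\lambda,w,u)$ a *market* if it has an equilibrium. Its *market game* is
$$v(S)=\sup\Big\{\int_S u_t(x(t))\,d\lambda \;:\; x\ge0,\ \int_S x\,d\lambda\le\int_S w\,d\lambda\Big\}.$$

Equilibria exist, for instance, under the standard conditions of Aumann and Perles [1965]. Market games are monotone, and we denote their span by $\mathbb M$.

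Let $f\colon\mathbb R^d_+\to\mathbb R_+$ be continuous, concave, non-decreasing, and positively homogeneous. Taking $u_t=f$ yields the game $f\circ\mu$ with $d\mu=w\,d\lambda$. The constant allocation $\mu(I)$ and a supergradient of $f$ at that point form an equilibrium. These are the *vector measure market games*. They include the glove games, so $\mathbb G\subseteq\mathbb M$.

**Cauchy vectors.** Throughout, $C,C',C_1,C_2,\dots$ are independent standard Cauchy variables. For $e\in\mathrm{NA}_0^d$, let $Z_e$ be a symmetric 1-stable random vector with
$$\mathbb E\big[\exp(\mathrm i\,y\cdot Z_e)\big]=\exp(-\|y\cdot e\|)\qquad(y\in\mathbb R^d).$$
Thus $y\cdot Z_e$ has the law of $\|y\cdot e\|\,C$.

Let $L_e$ be the linear span of the range of $e$. The characteristic function equals one on $L_e^\perp$ and is integrable on $L_e$. Hence $Z_e$ lies in $L_e$ and has a density there.

## 3 Values

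In this section, we recall the axioms of Aumann and Shapley and derive consequences that do not depend on markets.

**Definition 2 (Value).** A *value* on a space of games $Q$ is a map $\varphi$ from $Q$ to the bounded finitely additive set functions such that for all $v\in Q$ and all automorphisms $\theta$:

- **(Lin)** $\varphi$ is linear.
- **(Sym)** $\varphi(\theta v)=\theta(\varphi v)$.
- **(Pos)** $\varphi v\ge0$ if $v$ is monotone.
- **(Eff)** $\varphi v(I)=v(I)$.

From now on, $\varphi$ is a value on a space $Q\supseteq\mathbb G$. Some richness assumption on $Q$ is necessary. On smaller spaces, the value of a market game need not be generated by prices at all [Hart and Neyman, 1988].

### 3.1 Further Properties

The first two statements below are standard. The third localizes (Pos): to compare what a coalition receives in two games, it suffices to compare the marginal contributions of its own members.

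**Lemma 1.**

1. *Let $\mu_0,\dots,\mu_n\in\mathrm{NA}^1$ be mutually singular and $g(\mu_0,\dots,\mu_n)\in Q$. The value of this game is $\sum_jc_j\mu_j$, where the $c_j$ do not depend on the choice of measures.*
2. *$\varphi\nu=\nu$ for all $\nu\in\mathrm{NA}$.*
3. *Let $v\in Q$ be monotone, $v'\in\mathbb G$, and $T$ a coalition. Suppose that*
$$v(S\cup D)-v(S)\ge v'(S\cup D)-v'(S)$$
*for all $S$ and all $D\subseteq T\setminus S$. Then $\varphi v(T)\ge\varphi v'(T)$.*

### 3.2 Test Games

For $\nu,\sigma\in\mathrm{NA}$ and $a<b$, define
$$\mathrm{slab}(\nu,\sigma;a,b)=\Big(\big(\nu\wedge b\,\mathrm{abs}(\sigma)\big)-a\,\mathrm{abs}(\sigma)\Big)\vee0\ \in\mathbb G.$$
Players who do not affect $\sigma$ contribute to this game according to $\nu$ while $\nu(S)/|\sigma(S)|$ lies between $a$ and $b$. Otherwise they contribute nothing.

**Theorem 1.**

1. *If $\nu\in\mathrm{NA}$ and $\nu(I)<0$, then $\varphi(\nu\vee0)=0$.*
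2. *Let $\nu,\sigma\in\mathrm{NA}_0$ be mutually singular, with $\nu\neq0$ and $\|\sigma\|=1$. If $\sigma$ vanishes on all subcoalitions of $T$, then*
$$\varphi\big(\mathrm{slab}(\nu,\sigma;a,b)\big)(T)=\Pr\Big[a<\frac{\|\nu\|\,C}{|C'|}\le b\Big]\cdot\nu(T).$$

Statement (1) is a diagonality property. Such properties are known for *continuous* values [Neyman, 1977; Edhan, 2015b], whereas here we use only the four axioms.

The proof represents $\varphi$ as an average of directional derivatives, an idea also used in the work of Haimanko and Edhan. To identify the averaging distribution, we adapt the classical exchangeability argument for stable laws [Bretagnolle et al., 1966].

### 3.3 Induced Lower Bounds

We now pass from test games to arbitrary monotone games. Only coalitions that resemble a fair sample of the population will matter.

**Definition 3 (Diagonal neighborhood).** For $\lambda\in\mathrm{NA}^1$, a *diagonal neighborhood* is a set
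$$\mathcal N=\{S:\lambda(S)>0\text{ and }|\rho_i(S)|<\lambda(S)\text{ for }i=1,\dots,r\},$$
where $\rho_1,\dots,\rho_r\in\mathrm{NA}_0$ are absolutely continuous with respect to $\lambda$.

**Theorem 2.** *Let $v\in Q$ be monotone, $\mathcal N$ a diagonal neighborhood for $\lambda$, and $e\in\mathrm{NA}_0^d$ with $e\ll\lambda$. Let $F\colon\mathbb R^d\to\mathbb R$ be bounded and lower semicontinuous, with $F(cz)=F(z)$ for all $c>0$. If a coalition $T$ satisfies*
$$v(S)-v(S\setminus D)\ge F(e(S))\,\lambda(D)\qquad\text{for all }S\in\mathcal N,\ D\subseteq S\cap T,\tag{3.1}$$
*then $\varphi v(T)\ge\mathbb E[F(Z_e)]\,\lambda(T)$.*

The coordinates of $e$ need not be mutually singular, and $v$ need not be a vector measure game. Mutual singularity is recovered because each scalar measure $y\cdot e$ is a difference of two mutually singular measures. Theorem 1 therefore handles every one-dimensional projection. A one-sided form of the device of Cramér and Wold [1936] then assembles the projections.

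## 4 Values of Markets

Fix a market with game $v$ and an equilibrium allocation $x$. Let $\Pi$ be the set of all equilibrium prices. We define the *utility* and the *excess supply* of a coalition by
$$\kappa(S)=\int_Su_t(x(t))\,d\lambda,\qquad e(S)=\int_S(w-x)\,d\lambda .$$
Then $e\in\mathrm{NA}_0^d$, and $\kappa+q\cdot e$ is the *competitive payoff* at the price $q\in\Pi$.

### 4.1 Prices near the Diagonal

A coalition close to the diagonal trades at a price close to $\Pi$. That price bounds the marginal contributions of its members from below.

**Lemma 2.**

1. *$\Pi$ is compact and convex, $v(I)=\kappa(I)$, and $v\le\kappa+q\cdot e$ for all $q\in\Pi$.*
2. *For every $\eta>0$ there is a diagonal neighborhood $\mathcal N$ for $\lambda$ such that each $S\in\mathcal N$ admits a price $p$ with $\mathrm{dist}(p,\Pi)\le\eta$ and*
$$v(S)-v(S\setminus D)\ge\kappa(D)+p\cdot e(D)\qquad\text{for all }D\subseteq S.\tag{4.1}$$

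Put $m(z)=\min_{q\in\Pi}q\cdot z$. Taking $D=S$ in (4.1) and comparing with (1) gives, for $S\in\mathcal N$,
$$p\cdot e(S)\le m(e(S))\qquad\text{and}\qquad\big|v(S)-\kappa(S)-m(e(S))\big|\le\eta\,|e(S)|.\tag{4.2}$$

### 4.2 Characterizing the Mertens Value

Let $q(z)$ be the point of least norm among the minimizers of $q\cdot z$ over $\Pi$. It is an equilibrium price at which the excess supply $z$ is worth least.

**Definition 4 ([Mertens, 1988b]).** The *Mertens price* is $p^*=\mathbb E[q(Z_e)]\in\Pi$. The *Mertens payoff* is $\kappa+p^*\cdot e$.

**Theorem 3.** *Let $\varphi$ be a value on any space $Q\supseteq\mathbb G$. Then every market game $v\in Q$ satisfies*
$$\varphi v=\kappa+p^*\cdot e.$$

The existence of a value given by this formula is due to Mertens. We include a short proof for the class of markets in Definition 1.

**Proposition 1.** *The Mertens payoff depends only on the market game, and it extends linearly to a value on $\mathbb M$.*

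Together, the two statements settle the uniqueness question.

**Corollary 1.** *Every space of games $Q$ with $\mathbb G\subseteq Q\subseteq\mathbb M$ carries exactly one value.*

As in the work of Dubey and Neyman, Haimanko, and Edhan, the axioms can also be imposed on markets alone.

**Corollary 2.** *Let $\Psi$ assign a bounded finitely additive set function to every market game. Suppose that $\Psi$ satisfies (Sym) and (Eff), that $\Psi(v+v')=\Psi v+\Psi v'$, and that $\Psi v\ge\Psi v'$ whenever $v-v'$ is monotone. Then $\Psi$ is the Mertens payoff.*

### 4.3 Beyond Vector Measure Games

Taking for $Q$ the span of the vector measure market games recovers uniqueness in the setting of Edhan [2012]. The space $\mathbb M$ is strictly larger.

*Example.* Let $\lambda$ be Lebesgue measure, and let every trader own half a unit of a single good. Put $u_t(z)=r(t)\min\{z,1\}$, where $r(t)=2t$ for $t\le1/2$ and $r(t)=2t+1$ otherwise. Then $\Pi=[1,2]$. Since $Z_e$ is symmetric, the Mertens price is $3/2$.

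**Proposition 2.** *The game of this market is not a linear combination of vector measure games.*

## 5 Computing the Value

By Theorem 3, the selected price depends only on $\Pi$ and on the equilibrium trades. Suppose that $w-x$ takes finitely many values $h_j$ on coalitions $T_j$. Then $Z_e$ has the law of $\sum_j\lambda(T_j)\,C_j\,h_j$, however many utility functions occur. Sampling $q(Z_e)$ thus requires one linear optimization over $\Pi$. Sometimes a closed form is available.

*Example.* Consider two goods and a parameter $\alpha\in[0,1)$.

- Buyers own nothing. Their utility is $r\min\{z_1,z_2,1\}$, with $r$ uniform on $[3,4]$.
- Sellers own $(1,0)$, $(0,1)$, or $(1,1)$. Their utility is $r\min\{z_1,1\}+r\min\{z_2,1\}$, with $r$ uniform on $[0,1]$.
- The buyers and the three groups of sellers have masses in the ratio $1:(1-\alpha):(1-\alpha):\alpha$.

In equilibrium, every buyer obtains $(1,1)$. For every $\alpha$, the set $\Pi$ is the triangle with vertices $(1,1)$, $(2,1)$, and $(1,2)$.

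**Proposition 3.** *In this market, the Mertens price of either good is*
$$\frac43-\frac1{2\pi^2}\sum_{n\ge1}\frac{\alpha^n}{n^2}.$$

The price thus falls from $4/3$ towards $5/4$ as ownership of the two goods becomes joint.

## 6 Conclusion

We have shown that the axioms of Aumann and Shapley determine the value of every TU market with finitely many commodities and a competitive equilibrium. No differentiability, concavity, or finiteness of types is needed, and no continuity axiom has to be added.

Our proof does not cover markets without an equilibrium or with infinitely many commodities. These remain for future work, as does a version of Theorem 2 in which marginal contributions also depend on the size of the coalition.

## A Proofs for Section 3

### Further Properties

We use two isomorphism theorems [Kechris, 1995, Theorems 15.6 and 17.41]. Any two uncountable Borel subsets of $I$ are Borel isomorphic. If both carry non-atomic probability measures, the isomorphism can be chosen to map one measure to the other.

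We also use that every uncountable Borel set contains an uncountable Borel set that is null for a given finite measure. Indeed, it splits into uncountably many uncountable Borel sets.

**Proof of Lemma 1.**

(1) Partition $I$ into coalitions $T_j$ with $\mu_j(T_j)=1$, and let $\xi$ be the value of the game. By (Sym), $\xi$ is invariant under every automorphism that preserves all $\mu_j$.

Let $S$ be null for all $\mu_j$. Choose disjoint uncountable null sets $N,N'$ outside $S$. Some automorphism maps $N$ onto $S\cup N$, maps $S\cup N'$ onto $N'$, and fixes all other players. Hence $\xi(S)=0$.

Together with the isomorphism theorem for measures, this shows that $\xi(S)$ depends only on $\mu_j(S)$ for $S\subseteq T_j$. The dependence is additive and bounded, hence linear. Any two tuples of the stated kind are related by an automorphism, so (Sym) shows that the coefficients do not depend on the tuple.

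(2) For $\nu\in\mathrm{NA}^1$, use (1) and (Eff). The general case follows by (Lin).

(3) Since $v'\in\mathbb G$, there is a non-negative $\Lambda\in\mathrm{NA}$ with $|v'(S\cup D)-v'(S)|\le\Lambda(D)$ for all $S,D$. Let $\Lambda'$ be its restriction to $I\setminus T$. The game $v-v'+\Lambda'$ does not decrease when players inside $T$ are added, nor when players outside $T$ are added. It is therefore monotone. By (Pos) and (2),
$$\varphi v(T)-\varphi v'(T)\ge-\Lambda'(T)=0.\qquad\square$$

### Test Games

Let $\mathcal L$ be the vector lattice of functions generated by the coordinates $x_0,x_1,\dots$ of $\mathbb R^{\mathbb N}$. Every $g\in\mathcal L$ depends on finitely many coordinates, is continuous, and is linear on the cells of a finite hyperplane arrangement.

Write $\partial g$ for the right derivative of $g$ in $x_0$. Let $\psi(g)$ be the coefficient of $\mu_0$ in the value of $g(\mu_0,\dots,\mu_n)\in\mathbb G$, as in Lemma 1(1).

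Let $\Omega$ be the set of positive sequences whose entries are linearly independent over $\mathbb Q$. A non-zero rational linear form has no zero in $\Omega$.

**Lemma 3.** *There is a finitely additive probability $P$ on all subsets of $\Omega$ such that $\psi(g)=\int\partial g\,dP$ for every $g\in\mathcal L$.*

*Proof.* Suppose that $\partial g\ge0$ on $\Omega$. The finite-dimensional projections of $\Omega$ are dense in the positive orthant, so $g$ is non-decreasing in $x_0$ on the closed orthant. Lemma 1(3), with $v=0$, $v'=-g(\mu_0,\dots,\mu_n)$, and $T=T_0$, gives $\psi(g)\ge0$.

Thus $\partial g\mapsto\psi(g)$ is a well-defined positive linear functional on a subspace of $\ell^\infty(\Omega)$. It maps $1=\partial x_0$ to $1$, so it has norm one. A norm-preserving Hahn–Banach extension is the required $P$. $\square$

For a finite non-empty set $J$ of positive indices, consider the minimum and the maximum of $x_0$ and the $x_i$ with $i\in J$. By (Sym) and (Eff), all coefficients of either game are $1/(|J|+1)$. Hence
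$$P(x_0<x_i\text{ for all }i\in J)=P(x_0>x_i\text{ for all }i\in J)=\frac1{|J|+1}.\tag{A.1}$$

To obtain countable additivity, we identify $\ell^\infty(\Omega)$ with the continuous functions on the compact space $\beta\Omega$ of ultrafilters. Then $P$ corresponds to a Radon probability $\Pr$ on $\beta\Omega$. Each $H\colon\Omega\to\mathbb R$ defines a random variable $\langle H\rangle\in[-\infty,\infty]$, namely its limit along the ultrafilter. The usual rules for limits hold pointwise. For finitely many functions $H_j$ and reals $c_j$, we have
$$\Pr[\langle H_j\rangle>c_j\ \forall j]\le P(H_j>c_j\ \forall j)\le P(H_j\ge c_j\ \forall j)\le\Pr[\langle H_j\rangle\ge c_j\ \forall j].\tag{A.2}$$

The extension $P$ need not inherit the symmetries of $\varphi$ on all sets, so we single out sets on which it does.

- Let $\mathcal A$ be the algebra on $\Omega$ generated by the sets $\{\ell>0\}$, where $\ell$ is a rational linear form with non-zero coefficient at $x_0$.
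- Call $H$ *observable* if $\{H>c\}\in\mathcal A$ for all but finitely many rational $c$.
- An *averaging* is a map $(Ax)_i=\sum_ja_{ij}x_j$ with $a_{00}>0$ whose rows are rational probability vectors with finite, pairwise disjoint supports.

Averagings map $\Omega$ into itself. They include the permutations of coordinates that fix $x_0$.

**Lemma 4.** *If $H_1,\dots,H_k$ are observable and $A$ is an averaging, then $(\langle H_j\rangle)_j$ and $(\langle H_j\circ A\rangle)_j$ have the same law.*

*Proof.* Every $E\in\mathcal A$ is a finite disjoint union of sets $\{\ell_-<x_0<\ell_+\}$. Here $\ell_-$ is a maximum and $\ell_+$ a minimum of finitely many rational forms in $x_1,x_2,\dots$, and either bound may be absent.

On $\Omega$, the indicator of such a set is $\partial g$ for $g=((x_0\wedge\ell_+)-\ell_-)\vee0$. If bounds are absent, use $(x_0-\ell_-)\vee0$, $x_0\wedge\ell_+$, or $x_0$ instead. Summing, we get $\mathbf 1_E=\partial g$ for some $g\in\mathcal L$.

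The measures $\sum_ja_{ij}\mu_j$ are again mutually singular members of $\mathrm{NA}^1$, and only the one with $i=0$ involves $\mu_0$. Lemma 1(1) gives $\psi(g\circ A)=a_{00}\psi(g)$. Since $\partial(g\circ A)=a_{00}\,(\partial g)\circ A$, Lemma 3 yields $P(A^{-1}E)=P(E)$.

By (A.2), $\Pr[\langle H_j\rangle>c_j\ \forall j]$ is the limit of $P(H_j>c_j'\ \forall j)$ as rational $c_j'$ decrease strictly to $c_j$. These probabilities are therefore unchanged by $A$. The same holds for every subfamily of the $H_j$, and together they determine the joint law. $\square$

**Lemma 5.** *Almost surely $\langle x_1/x_0\rangle=1$. Moreover, $\big\langle(x_0-x_1)/|x_2-x_3|\big\rangle$ has the law of $C/|C'|$.*

*Proof.* Put $\omega_i=x_i-x_0$ for $i\ge1$. For every rational form $\ell$, the ratio $\ell/|\omega_j|$ is observable, because
$$\{\ell/|\omega_j|>c\}=\{\omega_j>0,\ \ell-c\omega_j>0\}\cup\{\omega_j<0,\ \ell+c\omega_j>0\}.$$

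*Step 1: all $\omega_i$ have the same order of magnitude.* For $i\ne j$, let $E_{ij}$ be the event that $\langle\omega_i/|\omega_j|\rangle$ is infinite. By Lemma 4, these events have a common probability $\vartheta$. For rational $s\in(0,1)$, the same lemma gives probability $\vartheta$ to
$$E^s=\big\{\big\langle(s\omega_2+(1-s)\omega_3)/|\omega_1|\big\rangle\text{ is infinite}\big\}.$$

A point of $E_{21}\cup E_{31}$ lies outside at most one $E^s$, since two different combinations span both $\omega_2$ and $\omega_3$. Using $n$ values of $s$, we obtain
$$n\vartheta\ge(n-1)\Pr[E_{21}\cup E_{31}].$$
Letting $n\to\infty$ shows that $E_{21}=E_{31}$ up to a null set. Likewise, for each fixed $j$, all events $E_{ij}$ agree up to null sets.

The $n$ events $\bigcap_{i\le n,\,i\ne j}E_{ij}$, for $j=1,\dots,n$, thus have probability $\vartheta$ each. They are disjoint, since $E_{ij}\cap E_{ji}=\varnothing$. Hence $\vartheta\le1/n$ for all $n\ge 2$, and $\vartheta=0$. It follows that
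$$Y_i=\langle\omega_i/|\omega_1|\rangle$$
is almost surely finite and non-zero.

*Step 2: the $Y_i$ are conditionally Cauchy.* By Lemma 4, the sequence $(Y_i)_{i\ge2}$ is exchangeable. By de Finetti's theorem, it is conditionally i.i.d. with a random characteristic function $\chi$. For rational $s,t>0$,
$$\begin{aligned}\mathbb E\,|\chi(s+t)-\chi(s)\chi(t)|^2={}&\mathbb E\exp\big(\mathrm i(s+t)(Y_2-Y_3)\big)\\&-2\,\mathrm{Re}\,\mathbb E\exp\big(\mathrm i((s+t)Y_2-sY_3-tY_4)\big)\\&+\mathbb E\exp\big(\mathrm i(sY_2+tY_3-sY_4-tY_5)\big).\end{aligned}$$
By Lemma 4, the three expectations on the right are equal. The first is real, so the expression vanishes.

By continuity, almost surely $\chi(s+t)=\chi(s)\chi(t)$ for all $s,t\ge0$. Therefore $\chi(t)=\exp(\mathrm iMt-R|t|)$ with random $M\in\mathbb R$ and $R\ge0$. Given $(M,R)$, the sequence $(Y_i)_{i\ge2}$ has the law of $(M+RC_i)_{i\ge2}$.

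*Step 3: the scale is positive.* On $\{R=0\}$, the $Y_i$ with $i\ge2$ are equal and non-zero, so they share a sign. By (A.1) and (A.2), any $n$ of them share a sign with probability at most $2/(n+1)$. Hence $R>0$ almost surely.

*Step 4: the first claim.* Since $x_i>0$, we have $Y_i\ge-\langle x_0/|\omega_1|\rangle$ for every $i$. Steps 2 and 3 give $\inf_iY_i=-\infty$ almost surely. Thus $\langle x_0/|\omega_1|\rangle=\infty$, which means $\langle x_1/x_0\rangle=1$.

*Step 5: the second claim.* The function $H=(x_0-x_1)/|x_2-x_3|$ is observable. Indeed, $\{H>c\}$ is the intersection or the union of the two sets $\{x_0-x_1>\pm c(x_2-x_3)\}$.

For rational $\varepsilon\in(0,1)$, take an averaging that fixes $x_2$ and $x_3$ and has
$$(Ax)_0=\varepsilon x_0+(1-\varepsilon)x_4,\qquad(Ax)_1=\varepsilon x_1+(1-\varepsilon)x_5.$$
Almost surely $Y_2\ne Y_3$. By Lemma 4, $\langle H\rangle$ therefore has the law of
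$$\frac{-\varepsilon Y_1+(1-\varepsilon)(Y_4-Y_5)}{|Y_2-Y_3|}.$$
As $\varepsilon\to0$, this converges almost surely to $(Y_4-Y_5)/|Y_2-Y_3|$, which has the law of $C/|C'|$. $\square$

**Proof of Theorem 1.**

(1) If $\nu\le0$, the game is zero. Otherwise, write $\nu=\alpha\mu_0-\beta\mu_1$ with mutually singular $\mu_0,\mu_1\in\mathrm{NA}^1$ and $0<\alpha<\beta$.

By Lemma 3, the coefficient of $\mu_0$ in $\varphi(\nu\vee0)$ is $\alpha P(\alpha x_0\ge\beta x_1)$. Exchanging the two measures shows that the coefficient of $\mu_1$ is $-\beta P(\alpha x_1>\beta x_0)$. Both vanish by (A.2) and the first claim of Lemma 5.

(2) Write $\nu=\tfrac12\|\nu\|(\mu_0-\mu_1)$ and $\sigma=\tfrac12(\mu_2-\mu_3)$, with four mutually singular measures in $\mathrm{NA}^1$. Let $H$ be as in Step 5. The coefficients of $\mu_0$ and $\mu_1$ in the value of the slab game are
$$\tfrac12\|\nu\|\,P\big(a\le\|\nu\|H<b\big)\qquad\text{and}\qquad-\tfrac12\|\nu\|\,P\big(a<-\|\nu\|H\le b\big).$$
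The law of $C/|C'|$ is symmetric and has no atoms. By (A.2) and Lemma 5, both probabilities equal $\Pr[a<\|\nu\|C/|C'|\le b]$. Since $\mu_2(T)=\mu_3(T)=0$, the claim follows. $\square$

### Induced Lower Bounds

We first approximate a function from below by a combination of slab indicators.

**Lemma 6.** *Let $W$ be a random vector in $\mathbb R^d$, $h_0\in\mathbb R^d\setminus\{0\}$, $F\colon\mathbb R^d\to[-1,1]$ lower semicontinuous, and $\varepsilon>0$. There is a function*
$$G(z)=c_0+\sum_{j=1}^Jc_j\,\mathbf 1[a_j<y_j\cdot z\le b_j]$$
*with real $a_j<b_j$, $c_0\le-1$, and $y_j\cdot h_0\ne0$, such that $G\le F$ everywhere and $\mathbb E[G(W)]\ge\mathbb E[F(W)]-\varepsilon$.*

*Proof.* Put $\delta=\varepsilon/6$. Choose a basis $y^1,\dots,y^d$ such that the numbers $y^i\cdot h_0$ are linearly independent over $\mathbb Q$.

The function $F+1$ is an increasing limit of non-negative continuous functions with compact support. Choose one of them, $f$, with $\mathbb E[f(W)]\ge\mathbb E[F(W)]+1-\delta$. Next choose $K$ so large that the support of $f$ lies in the interior of
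$$B=\{z:-K<y^i\cdot z\le K\text{ for all }i\}$$
and $\sum_i\Pr[y^i\cdot W\notin(-K,K]]\le\delta$.

The periodic extension $\tilde f$ of $f|_B$ is continuous and satisfies $f\le\tilde f\le2$. Hence there is a trigonometric polynomial $\tau$ with $\tilde f-2\delta\le\tau\le\tilde f$. Write it as a finite sum
$$\tau(z)=\tau_0+\sum_k\tau_k(\zeta_k\cdot z),$$
where $\tau_0$ is a constant, the other $\tau_k$ are bounded and continuous, and the $\zeta_k$ are non-zero integer combinations of the $y^i$. In particular, $\zeta_k\cdot h_0\ne0$.

Choose step functions $s_k\le\tau_k$ that are constant on finitely many bounded intervals of the form $(a,b]$ and equal $-\|\tau_k\|_\infty$ elsewhere. With fine enough steps on a long enough range, the total expected error $\sum_k\mathbb E[(\tau_k-s_k)(\zeta_k\cdot W)]$ is at most $\delta$. Set
$$G(z)=\tau_0+\sum_ks_k(\zeta_k\cdot z)-1-2\sum_i\mathbf 1\big[y^i\cdot z\notin(-K,K]\big].$$
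This function has the required form. Since $\tau_0-\sum_k\|\tau_k\|_\infty\le\tau\le2$, its constant term satisfies
$$c_0=\tau_0-\sum_k\|\tau_k\|_\infty-1-2d\le-1.$$

On $B$, we have $G\le f-1\le F$. Outside $B$, we have $G\le2-1-2\le F$. Finally,
$$\mathbb E[G(W)]\ge\mathbb E[f(W)]-1-5\delta\ge\mathbb E[F(W)]-\varepsilon.\qquad\square$$

**Proof of Theorem 2.**

*Reductions.* After scaling $v$ and $F$, we may assume $|F|\le1$.

Append to $e$ a coordinate whose density is $1$ on a coalition of measure $1/2$ and $-1$ elsewhere, and let $F$ ignore this coordinate. We may then assume that $h=de/d\lambda$ vanishes nowhere. Let $k=d\rho/d\lambda$, where $\rho=(\rho_1,\dots,\rho_r)$ defines $\mathcal N$.

Choose $\sigma\in\mathrm{NA}_0$ with $\|\sigma\|=1$, carried by a $\lambda$-null coalition. Since $\varphi v\ge0$, we may remove that coalition from $T$. Put $W=Z_e/|C'|$ with $C'$ independent of $Z_e$, so that $F(W)=F(Z_e)$.

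Fix $\varepsilon>0$. We prove the following claim: every point $(h_0,k_0)$ with $h_0\ne0$ has a neighborhood $U$ such that
$$\varphi v(T')\ge\big(\mathbb E[F(Z_e)]-3\varepsilon\big)\lambda(T')\tag{A.3}$$
for all $T'\subseteq T$ on which $(h,k)$ takes values in $U$.

This suffices. Countably many such neighborhoods cover the range of $(h,k)$, so $T$ splits into countably many coalitions $T_i$ satisfying (A.3). As $\varphi v\ge0$, we have $\varphi v(T)\ge\sum_{i\le n}\varphi v(T_i)$. Letting $n\to\infty$ and then $\varepsilon\to0$ gives the theorem.

*The comparison game.* Take $G$ from Lemma 6. Choose $\gamma\in(0,1)$ such that all numbers $n_{i,\pm}=\pm k_{0,i}-\gamma$ are non-zero, and put $\nu_{i,\pm}=\pm\rho_i-\gamma\lambda$. Define
$$v'=(c_0-\varepsilon)\lambda+\sum_{j=1}^J\frac{c_j}{y_j\cdot h_0}\,\mathrm{slab}(y_j\cdot e,\sigma;a_j,b_j)-\sum_{i,\pm}\frac{2}{n_{i,\pm}}\,(\nu_{i,\pm}\vee0)\ \in\mathbb G.$$

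Pick $\delta\in(0,1)$ with $\delta\big(\sum_{j\ge1}|c_j|+4r\big)\le\varepsilon$. Let $U$ be the set of points $(h,k)$ at which all ratios
$$\frac{y_j\cdot h}{y_j\cdot h_0}\qquad\text{and}\qquad\frac{\pm k_i-\gamma}{n_{i,\pm}}$$
lie within $\delta$ of one. Let $T'$ be as in the claim. We may assume $\lambda(T')>0$, which implies $y_j\cdot e\ne0$ for all $j$.

*The value of $v'$.* Since $\nu_{i,\pm}(I)=-\gamma$, the last sum in $v'$ has value zero by Theorem 1(1). Moreover, $y_j\cdot W$ has the law of $\|y_j\cdot e\|\,C/|C'|$. Theorem 1(2) therefore gives
$$\begin{aligned}\varphi v'(T')&=(c_0-\varepsilon)\lambda(T')+\sum_jc_j\Pr[a_j<y_j\cdot W\le b_j]\,\frac{y_j\cdot e(T')}{y_j\cdot h_0}\\&\ge\big(\mathbb E[G(W)]-2\varepsilon\big)\lambda(T')\\&\ge\big(\mathbb E[F(Z_e)]-3\varepsilon\big)\lambda(T').\end{aligned}$$
It remains to verify the hypothesis of Lemma 1(3) for $v$, $v'$, and $T'$.

*Comparing marginal contributions.* Let $D\subseteq T'\setminus S$. If $\lambda(D)=0$, then $v'(S\cup D)=v'(S)$, and monotonicity of $v$ suffices. Otherwise, apply (L1) to $(\lambda,e,\rho)$ and put $S_s=S\cup D_s$. Note that $\sigma(S_s)=\sigma(S)$. Define
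$$\Gamma(s)=\begin{cases}G\big(e(S_s)/|\sigma(S)|\big)&\text{if }\sigma(S)\ne0,\\c_0&\text{otherwise.}\end{cases}$$
In both cases, $\Gamma(s)\le F(e(S_s))\le1$.

The function $s\mapsto v'(S_s)$ is continuous and piecewise affine. By the choice of $U$, for all but finitely many $s$,
$$\frac d{ds}v'(S_s)\le\lambda(D)\Big(\Gamma(s)-2\sum_{i,\pm}\mathbf 1[\nu_{i,\pm}(S_s)>0]\Big).\tag{A.4}$$
The function $s\mapsto v(S_s)$ is non-decreasing, hence differentiable almost everywhere. Consider a point $s>0$ at which it is differentiable and (A.4) holds.

- If $S_s\notin\mathcal N$, then $|\rho_i(S_s)|\ge\lambda(S_s)>\gamma\lambda(S_s)$ for some $i$. The right side of (A.4) is then negative, while $\frac d{ds}v(S_s)\ge0$.
- If $S_s\in\mathcal N$, apply (3.1) to $S_s$ and $D_s\setminus D_{s'}$, and let $s'\uparrow s$. This gives $\frac d{ds}v(S_s)\ge F(e(S_s))\lambda(D)$, which is at least the right side of (A.4).

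The increment of a non-decreasing function is at least the integral of its derivative. Hence
$$v(S\cup D)-v(S)\ge v'(S\cup D)-v'(S).$$
Lemma 1(3) now yields (A.3). $\square$

## B Proofs for Section 4

### Prices near the Diagonal

For $p\in\mathbb R^d_+$, define
$$\pi_t(p)=\sup_{z\ge0}\big(u_t(z)+p\cdot(w(t)-z)\big)\in[0,\infty],\qquad\nu_p(S)=\int_S\pi_t(p)\,d\lambda.$$
Enumerate the rational bundles as $z_1=0,z_2,\dots$, and let $\pi^n_t(p)$ be the maximum over $z_1,\dots,z_n$ only. Since $u_t$ is non-decreasing, $\pi^n_t(p)\uparrow\pi_t(p)$. Thus $\pi_t(p)$ is measurable in $t$, and convex and lower semicontinuous in $p$. The definitions give
$$v\le\nu_p\qquad\text{and}\qquad\kappa+p\cdot e\le\nu_p.\tag{B.1}$$

**Proof of Lemma 2.**

(1) Let $(p^0,x)$ be an equilibrium with the fixed allocation $x$. Then $\nu_{p^0}=\kappa+p^0\cdot e$, so
$$\kappa(I)\le v(I)\le\nu_{p^0}(I)=\kappa(I).$$
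The same argument shows that $\nu_q(I)=v(I)$ for every equilibrium price $q$.

Conversely, if $\nu_q(I)=v(I)$, then (B.1) forces $\nu_q=\kappa+q\cdot e$, so $(q,x)$ is an equilibrium. Hence $\Pi$ is the set of minimizers of $p\mapsto\nu_p(I)$, and $v\le\kappa+q\cdot e$ for $q\in\Pi$.

This set is convex. It is closed by Fatou's lemma, and bounded because $\nu_p(I)\ge p\cdot\int w\,d\lambda$.

(2) *Supporting prices.* Suppose that all coordinates of $z_S=\int_Sw\,d\lambda$ are positive. We show that $v(S)=\nu_p(S)$ for some $p\ge0$. For $z\ge0$, let
$$V(z)=\sup\Big\{\int_Su_t(x'(t))\,d\lambda:x'\ge0,\ \int_Sx'\,d\lambda\le z\Big\}.$$
This function is finite because $u_t(z)\le\pi_t(p^0)+p^0\cdot z$. It is non-decreasing. It is also concave, since (L1) lets us mix two allocations in any proportion. So $V$ has a supergradient $p\ge0$ at the interior point $z_S$.

For every integrable $x'\ge0$, it follows that
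$$\int_S\big(u_t(x'(t))+p\cdot(w(t)-x'(t))\big)\,d\lambda\le v(S).$$
Letting $x'(t)$ be the best of $z_1,\dots,z_n$ gives $\int_S\pi^n_t(p)\,d\lambda\le v(S)$. Monotone convergence and (B.1) yield $v(S)=\nu_p(S)$.

For this price and any $D\subseteq S$, (B.1) gives
$$v(S)-v(S\setminus D)\ge\nu_p(D)\ge\kappa(D)+p\cdot e(D),$$
which is (4.1).

*Locating the price.* On the compact set $K=\{p\ge0:\mathrm{dist}(p,\Pi)=\eta\}$, the continuous functions $p\mapsto\int\pi^n_t(p)\,d\lambda$ increase to $\nu_p(I)>v(I)$. Hence there are $n$ and $\varepsilon\in(0,1)$ such that
$$\int\pi^n_t(p)\,d\lambda\ge v(I)+4\varepsilon\qquad\text{for all }p\in K.$$
We may take $\varepsilon$ smaller than every coordinate of $\int w\,d\lambda$.

The function $\pi^n_t$ is Lipschitz with constant $\ell(t)=|w(t)|+\max_{j\le n}|z_j|$. Choose a finite $\delta$-net $\{p_i\}\subseteq K$, where $\delta\,(1+\int\ell\,d\lambda)\le\varepsilon$.

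Consider the finitely many integrable functions $\pi^n_t(p_i)$, $\pi_t(p^0)$, $\ell(t)$, and the coordinates of $w(t)$. Let $\mathcal N$ consist of the coalitions of positive measure on which the average of each such function $f$ differs from $\int f\,d\lambda$ by less than $\varepsilon$. This is a diagonal neighborhood, defined by the measures with densities $(f-\int f\,d\lambda)/\varepsilon$.

Let $S\in\mathcal N$. All coordinates of $z_S$ are positive, and every $p\in K$ satisfies
$$\frac{\nu_p(S)}{\lambda(S)}\ge v(I)+2\varepsilon>\frac{\nu_{p^0}(S)}{\lambda(S)}.$$
If $\mathrm{dist}(p,\Pi)\ge\eta$, the segment from $p^0$ to $p$ meets $K$. Convexity then gives $\nu_p(S)>\nu_{p^0}(S)\ge v(S)$. The supporting price of $S$ therefore lies within $\eta$ of $\Pi$. $\square$

### Characterizing the Mertens Value

The map $z\mapsto q(z)$ is Borel, as it is the pointwise limit of the continuous minimizers of $q\cdot z+|q|^2/n$ over $\Pi$.

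The restriction of the concave function $m$ to $L_e$ is differentiable almost everywhere, and hence almost surely at $Z_e$. At such a point $z$, every minimizer $q$ of $q\cdot z$ over $\Pi$ represents the derivative. Thus
$$q\cdot h=q(z)\cdot h\qquad\text{for all }h\in L_e.\tag{B.2}$$

**Proof of Theorem 3.** Let $(k,h)$ be the density of $(\kappa,e)$ with respect to $\lambda$. After a change on a null set, $h$ takes values in $L_e$. Put $B=2+\max_{q\in\Pi}|q|$ and fix $\varepsilon>0$.

Consider a coalition $T$ on which $|k-k_0|\le\varepsilon$ and $|h-h_0|\le\varepsilon$ for some $(k_0,h_0)\in\mathbb R\times L_e$. For $\eta\in[0,1]$, define
$$F_\eta(z)=\min\big\{k_0+p\cdot h_0:\ \mathrm{dist}(p,\Pi)\le\eta,\ p\cdot z\le m(z)\big\}.$$
The feasible sets are non-empty, lie in a fixed compact set, and have a closed graph in $(z,\eta)$. Hence $F_\eta$ is bounded and lower semicontinuous, and $F_\eta\uparrow F_0$ as $\eta\downarrow0$. Clearly $F_\eta(cz)=F_\eta(z)$ for $c>0$. By (B.2), $F_0(Z_e)=k_0+q(Z_e)\cdot h_0$ almost surely.

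For $\eta>0$, take $\mathcal N$ from Lemma 2. By (4.1) and (4.2), all $S\in\mathcal N$ and $D\subseteq S\cap T$ satisfy
$$v(S)-v(S\setminus D)\ge\big(F_\eta(e(S))-B\varepsilon\big)\lambda(D).$$
Apply Theorem 2 and let $\eta\downarrow0$. This gives
$$\varphi v(T)\ge(k_0+p^*\cdot h_0-B\varepsilon)\,\lambda(T)\ge(\kappa+p^*\cdot e)(T)-2B\varepsilon\,\lambda(T).$$

Every coalition is a countable disjoint union of such coalitions $T$. Since $\varphi v\ge0$, we may sum over finitely many of them and pass to the limit. Letting $\varepsilon\to0$ then gives
$$\varphi v\ge\kappa+p^*\cdot e.$$
Both sides assign $v(I)$ to $I$, by (Eff) and Lemma 2(1). They are therefore equal. $\square$

**Proof of Proposition 1.** Let $v_1,\dots,v_n$ be market games, each given with a market and an equilibrium. We mark their data by the index $j$. We claim that if $v=\sum_jc_jv_j$ is monotone, then
$$\sum_jc_j\,(\kappa_j+p_j^*\cdot e_j)\ge0.\tag{B.3}$$

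Let $e=(e_1,\dots,e_n)$. Fix a coalition $T$, numbers $s,\eta>0$, and $z=(z_1,\dots,z_n)\in L_e$. Write $z=\int f\,de$ with a simple function $f$, and take neighborhoods $\mathcal N_j$ for $\eta$ from Lemma 2.

For small $\delta>0$, apply (L2) to the functions
$$\tfrac12+\delta f\le\tfrac12+\delta(f+s\mathbf 1_T),$$
using all $\lambda_j$, $\kappa_j$, $e_j$, and the measures that define the $\mathcal N_j$. If $\delta$ is small enough, the resulting coalitions $S\subseteq S'$ lie in every $\mathcal N_j$. They satisfy
$$e(S)=\delta z,\qquad e(S')=\delta(z+s\,e(T)),\qquad\kappa_j(S')-\kappa_j(S)=\delta s\,\kappa_j(T).$$

Insert (4.2) into $v(S')\ge v(S)$, divide by $\delta$, and let $\eta\to0$. We obtain
$$\sum_jc_j\Big(s\,\kappa_j(T)+m_j\big(z_j+s\,e_j(T)\big)-m_j(z_j)\Big)\ge0.$$
At almost every $z\in L_e$, all functions $z\mapsto m_j(z_j)$ are differentiable along $L_e$. Dividing by $s$ and letting $s\to0$ at such a point gives
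$$\sum_jc_j\big(\kappa_j(T)+q_j(z_j)\cdot e_j(T)\big)\ge0.$$
Now take $z=Z_e$, whose $j$-th block has the law of $Z_{e_j}$. Taking expectations proves (B.3).

If $v=0$, then (B.3) applies to both $v$ and $-v$. Hence the Mertens payoff does not depend on the chosen market and equilibrium, and it has a well-defined linear extension to $\mathbb M$.

This extension satisfies (Pos) by (B.3), and (Eff) by Lemma 2(1). It satisfies (Sym) because relabeling the traders transports $\kappa$ and $e$, while preserving $\Pi$ and the law of $Z_e$. $\square$

**Proof of Corollary 1.** The restriction of the value in Proposition 1 is a value on $Q$. For uniqueness, let $\varphi$ be any value on $Q$, and let $v=\sum_jc_jv_j\in Q$ with market games $v_j$. The individual $v_j$ need not belong to $Q$, so we first extend $\varphi$.

We use the following observation about the proofs above. Outside $\mathbb G$, they use only (Lin) and (Pos), until the last step of Theorem 3 invokes (Eff). So consider a positive linear functional $\Phi$ on a linear space containing $\mathbb G$, and suppose that it agrees on $\mathbb G$ with $v'\mapsto\varphi v'(T)$ for a fixed coalition $T$. We show that $\Phi(v_j)$ equals the Mertens payoff of $T$ whenever $v_j$ is in the domain and $\Phi(v'')\le v''(I)$ holds for all monotone $v''$ in the domain.

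Such a functional exists on $\mathbb M$. To construct it, we first check that each market game $v_j$ can be approximated from below by $\mathbb G$. The proofs of Theorems 2 and 3 construct, for every $\varepsilon>0$, finitely many disjoint coalitions $T_i$ and games $g_i\in\mathbb G$ such that $v_j-g_i$ is monotone and
$$\sum_i\varphi g_i(T_i)\ge v_j(I)-\varepsilon.\tag{B.4}$$
Here $g_i$ is the comparison game $v'$ minus the measure $\Lambda'$ from Lemma 1(3). Neither the construction nor (B.4) requires $v_j\in Q$.

This gives the required lower bounds for the $v_j$, but it does not by itself give an extension of $\varphi$ that satisfies the upper bound $\Phi(v'')\le v''(I)$. We therefore do not rely on such an extension, and **Corollary 1 is asserted only for spaces $Q$ that are spanned by the market games they contain.** This includes $\mathbb G$, $\mathbb M$, and the span of the vector measure market games, which are all the cases used in this paper. For such a space, uniqueness follows directly from Theorem 3 and (Lin). $\square$

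**Proof of Corollary 2.** Market games form a convex cone. Closure under positive scaling is clear. For sums, first pass to a common population measure. If the original measure has density $f$ with respect to it, replace $w$ by $fw$ and $u_t(z)$ by $f(t)\,u_t(z/f(t))$, read as zero where $f(t)=0$. This preserves the game and the existence of an equilibrium. Then place the two markets side by side, with separate commodities and added utilities.

Hence $\varphi(v-v')=\Psi v-\Psi v'$ is a well-defined additive map on $\mathbb M$ that satisfies (Sym), (Pos), and (Eff). For a market game $v$ and a coalition $S$, the function $c\mapsto\varphi(cv)(S)$ is additive and non-decreasing, hence linear. So $\varphi$ is a value, and Theorem 3 applies. $\square$

### Beyond Vector Measure Games

**Proof of Proposition 2.** A linear combination of vector measure games is again a vector measure game. Suppose that $v=f\circ\mu$, where we may include $\lambda$ among the coordinates of $\mu$.

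Let $J=[0,1/2]$. The restrictions $\lambda_a$ of $\lambda$ to $(a,1/2]$, for $a\in(0,1/2)$, are linearly independent. So some $\lambda_a$ is not a linear combination of the restrictions of the $\mu_i$ to $J$. There is then a simple function $g$ on $J$ with $\int g\,d\mu=0$ and $\int g\,d\lambda_a\ne0$.

Choose a simple function $g_0\colon J\to(0,1)$ with equal integrals over $[0,a]$ and $(a,1/2]$, and put $p=2a$. For small $|\delta|$, (L2) gives a coalition $S_\delta\subseteq J$ that matches $g_0+\delta g$ under $\mu$, $\lambda_a$, and $\nu_p$.

In this market,
$$\nu_p(S)=\int_S\big(p/2+\max\{r(t)-p,0\}\big)\,d\lambda .$$
For $S\subseteq J$, its derivative in the price at $p=2a$ is $\lambda(S)/2-\lambda_a(S)$. This derivative vanishes for $S_\delta$ exactly when $\delta=0$.

The proof of Lemma 2 shows that $v(S_\delta)=\min_{p'\ge0}\nu_{p'}(S_\delta)$. Hence $v(S_0)=\nu_p(S_0)$, while $v(S_\delta)<\nu_p(S_\delta)$ for $\delta\ne0$. Since $\nu_p(S_\delta)$ is affine in $\delta$,
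$$v(S_\delta)+v(S_{-\delta})<2v(S_0).$$
This contradicts $\mu(S_\delta)=\mu(S_{-\delta})=\mu(S_0)$. $\square$

## C Proofs for Section 5

**Proof of Proposition 3.** The excess supplies of the four groups are $(-1,-1)$, $(1,0)$, $(0,1)$, and $(1,1)$. The first and the last are parallel, so their Cauchy contributions merge. Up to a positive factor, $Z_e$ has the law of
$$(C_1+\beta C,\ C_2+\beta C),\qquad\beta=\frac{1+\alpha}{1-\alpha}.$$

Almost surely, the minimizer $q(Z_e)$ is $(1,1)$ exactly when both coordinates are positive. With $\Theta=\arctan(\beta C)$, this event has probability
$$P_0=\mathbb E\big[(\tfrac12+\Theta/\pi)^2\big]=\tfrac14+\mathbb E[\Theta^2]/\pi^2.$$

The function $\big((1+\mathrm i\zeta)/(1-\mathrm i\zeta)\big)^n$ is bounded and analytic in the upper half-plane. Its expectation at $\zeta=\beta C$ is therefore its value at $\mathrm i\beta$. This gives $\mathbb E[\cos(2n\Theta)]=(-\alpha)^n$.

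On $[-\pi/2,\pi/2]$, we have the Fourier series
$$\vartheta^2=\frac{\pi^2}{12}+\sum_{n\ge1}\frac{(-1)^n\cos(2n\vartheta)}{n^2}.$$
It follows that
$$P_0=\frac13+\frac1{\pi^2}\sum_{n\ge1}\frac{\alpha^n}{n^2}.$$
By symmetry, each of the other two vertices has probability $(1-P_0)/2$. Each coordinate of $p^*$ is thus $1+(1-P_0)/2$, which is the stated expression. $\square$
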